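\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fh}{\mathfrak{h}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\pf}{pf}
\DeclareMathOperator{\pr}{pr}

\title{Surfaces with $p_g=q=2$, $K^2=7$ and at most one twisted $1$-form}
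\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $S$ be a minimal surface of general type with $p_g=q=2$ and $K^2=7$. We prove that exactly one of two things happens. Either $S$ is a double cover of the kind used by Rito, branched along a curve with a $(3,3)$-point on a $(1,2)$-polarized abelian surface, or an isogeny of the Albanese variety induces an \'etale cover of $S$ of irregularity at least $4$. Nothing is assumed about the Albanese map or about irrational pencils. The main tool is a root system formed by vanishing cycles of the sum map $S\times S\to \mathrm{Alb}(S)$.
\end{abstract}

\section{Introduction}

Among the surfaces of general type with $\chi(\OO_S)=1$, those with $p_g=q\ge 3$ are understood \cite{Be82,CCML98,HP02,Pir02}. For $p_g=q=2$ one has $4\le K^2\le 9$. The case $K^2=4$ was settled in \cite{CMLP14}, and the cases $K^2=5,6$ by Du, Jiang and Zhang \cite{DJZ}. The main difficulty in going further is to control the degree of the Albanese map $\alpha\colon S\to A$.

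For $K^2=7$ two constructions are available. The surfaces of Rito \cite{Ri18}, which realize a suggestion of \cite[Remark 2.2]{PePo13}, have $\deg\alpha=2$. Penegini and Pignatelli \cite{PePi} showed that they fill three components of the moduli space. The surfaces of Cancian and Frapporti \cite{CF18} have $\deg\alpha=3$, see \cite{PiPo17}.

The work of Chen and Hacon \cite{CH06} suggests ordering the problem by the number of independent twisted $1$-forms,
\[
z(S)=\sum_{P\in \Pic^0(S)\setminus\{0\}} h^0(S,\Omega^1_S\otimes P)=\sum_{P\in \Pic^0(S)\setminus\{0\}} h^1(S,P).
\]
By \cite{GL91,Si93a}, $2+z(S)$ is the supremum of the irregularities of the covers $S\times_AA'$, where $A'\to A$ runs over all isogenies. The surfaces with $p_g=q=2$ built by Alessandro and Catanese \cite{AC} have $z\le 1$. We determine what happens in this range when $K^2=7$.

\begin{thm}\label{main}
Let $S$ be a minimal surface of general type with $p_g=q=2$ and $K^2=7$. The following are equivalent.
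\begin{itemize}
\item[(a)] $z(S)\le 1$, that is, $q(S\times_AA')\le 3$ for every isogeny $A'\to A$.
\item[(b)] The Albanese map of $S$ is generically finite of degree $2$.
\item[(c)] $S$ is the minimal model of a double cover of an abelian surface, branched along a reduced curve in $|2L|$ whose only non-negligible singularity is a $(3,3)$-point, where $L$ is a polarization of type $(1,2)$.
\end{itemize}
If they hold, then $z(S)=1$.
\end{thm}

Since $z(S)$ depends only on $\pi_1(S)$, we obtain the following.

\begin{cor}
Among the minimal surfaces of general type with $p_g=q=2$ and $K^2=7$, the double covers in {\rm (c)} are recognized by their fundamental groups. Every other such surface has an abelian \'etale cover with $b_1\ge 8$.
\end{cor}

The surfaces of \cite{CF18,PiPo17} illustrate the second alternative: they are free $\ZZ/3$-quotients of symmetric squares of curves of genus $4$. We stress that the theorem is not a complete classification for $K^2=7$. It leaves open the case $z\ge 2$, and we do not discuss whether every branch curve in (c) is one of Rito's.

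The closest earlier statement is in \cite[Section 4]{DJZ}, where the Hodge index theorem is used to show that $z\ge1$ if $K^2=8$, with a similar bound for $K^2=9$. For $K^2=7$ that argument puts no upper bound on $\deg \alpha$, even when $z=0$. Our bound comes from topology.

The paper is arranged as follows. Section \ref{s2} recalls the Fourier--Mukai description of $\alpha_*\omega_S$ from \cite{CH06,DJZ} and treats $\deg\alpha\le3$. The rest of the paper shows that $z\le1$ and $\deg\alpha\ge4$ are incompatible.

In Section \ref{s3} we observe that the vanishing cycles of the sum map $S\times S\to A$ which are anti-invariant under the exchange of the factors span a \emph{definite} lattice. In Sections \ref{s4} and \ref{s5} we deduce that $\alpha$ is finite and that there is a twisted form of order $3$, $4$ or $6$.

Section \ref{s6} shows that the lattice contains an irreducible root system of full rank. It uses the convolution of perverse sheaves of Kr\"amer and Weissauer \cite{KW15}. The twisted form defines an elliptic pencil on a cover of $S$. In Section \ref{s7} the root system forces the general fibre of this pencil to embed in an abelian surface, and Section \ref{s8} derives a contradiction from this.

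\medskip
\noindent\textbf{Notation and conventions.} We work over $\CC$. Throughout, $S$ is a minimal surface of general type with $p_g=q=2$ and $K^2=7$. Thus $c_2(S)=5$, $b_2(S)=11$, and the signature is $-1$. We write $A=\CC^2/\Lambda$ and $\widetilde S=S\times_A\CC^2$, and we identify $\Pic^0(S)=\Pic^0(A)$ with the group of unitary characters of $\Lambda$. If $\alpha$ is surjective, $d$ is its degree, $R\in|K|$ its ramification divisor and $B=\alpha_*R$. A curve is \emph{exceptional} if $\alpha$ contracts it. The sign $\equiv$ means numerical equivalence. For a rational class $x$ on an abelian surface, $\pf x=x^2/2$.

\section{The direct image of the canonical sheaf}\label{s2}

\begin{prop}\label{double}
Conditions {\rm (b)} and {\rm (c)} are equivalent, and they imply $z=1$.
\end{prop}

\begin{proof}
Clearly (c) implies (b). Assume (b). Let $B\in|2L|$ be the branch curve, and let $2m_i$ or $2m_i+1$ be the multiplicities met in the canonical resolution $S^*$. By \cite[V.22]{BHPV},
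\[
1=\tfrac12L^2-\sum\tbinom{m_i}{2},\qquad K_{S^*}^2=4+2\sum(m_i-1).
\]
If all $m_i=1$, then $S^*=S$ has $K^2=4$. Since $K^2_{S^*}\le 7$, exactly one $m_i$ equals $2$ and the others equal $1$. So $L^2=4$ and $S^*$ has a $(-1)$-curve. This curve lies over a $(-2)$-curve of the branch locus, so the non-negligible singularity $o$ is a $(3,3)$-point. This proves (c).

We have $\alpha_*\omega_S=\OO_A\oplus (L\otimes\mathfrak m_o)$. No elliptic curve $E$ through $o$ has $LE=1$. Otherwise $BE=2$ would force $E\subset B$, and then $(B-E)E\ge4$. So $|L|$ has four base points, which form an orbit of $K(L)$, see \cite[10.1]{BL}. Hence $o$ is a base point of $|L\otimes P|$ for exactly one $P\in\Pic^0(A)$. For this $P$ we have $h^1(L\otimes P\otimes\mathfrak m_o)=1$, and $P\neq0$ because $q=2$.
\end{proof}

\emph{From now on we assume $z\le 1$.} Then $\alpha$ is surjective, since a fibration over a curve of genus $2$ gives $z=\infty$. Write
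\[
\alpha_*\omega_S=\OO_A\oplus\E,\qquad L=c_1(\E).
\]
By Riemann--Roch, $\alpha_*K\equiv 2L$. Let $\VV$ be the trace-zero part of the local system $\alpha_*\CC$ on the open set over which $\alpha$ is \'etale. Then $\E$ is the sheaf of locally square integrable holomorphic $2$-forms with values in $\VV$.

If $z=1$, let $\sigma$ span $H^0(\Omega^1_S\otimes\eta)$, with $\eta\neq 0$. By \cite{Si93a}, $\eta$ has finite order $m$. The dimension of $H^1(S,\CC_\chi)$ does not change under Galois conjugation of the character $\chi$, so $m\in\{2,3,4,6\}$. Moreover
\begin{equation}\label{wedge}
\sigma\wedge\omega\neq0\qquad\text{for all }0\neq\omega\in H^0(\Omega^1_S).
\end{equation}
Otherwise, on the cyclic cover defined by $\eta$, both forms would come from a curve of genus at least $2$. Its Picard variety would meet $\Pic^0(A)$ in positive dimension, giving $z=\infty$.

\begin{prop}\label{FM}
The Fourier--Mukai transform of the derived dual of $\E$ is, up to shift, $\widehat L\otimes\mathcal I$. Here $\widehat L$ is ample and $\mathcal I$ is the ideal of $z$ reduced points. There is an exact sequence
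\begin{equation}\label{CH}
0\to(\eta^{-1})^{\oplus z}\to\U\to\E\to0,
\end{equation}
where the pull-back of $\U$ by a suitable isogeny is a sum of copies of an ample line bundle. Furthermore:
\begin{itemize}
\item[(1)] $L^2=2(d-1+z)$, and $d\ge8$ if $z=0$;
\item[(2)] $\E$ is simple and $\VV$ is irreducible, so the monodromy group of $\alpha$ is $2$-transitive;
\item[(3)] if $d\ge3$, then $\E$ is locally free and $R^1\alpha_*\OO_S=0$.
\end{itemize}
\end{prop}

\begin{proof}
The sheaf $\E$ is M-regular with $\chi(\E)=1$. By \cite[Section 3]{CH06} or \cite[Section 4]{DJZ}, the transform is $\widehat L\otimes\mathcal I$ with $\widehat L$ ample, and $\mathcal I$ is cosupported where $h^1(\E\otimes P)\neq0$. If $z=1$, the transform near this point is the cokernel of a map $\OO\to\OO^2$ whose linear part is the cup product $H^1(\OO_S)\otimes H^1(\eta^{-1})\to H^2(\eta^{-1})$. This product is bijective by \eqref{wedge}, so the point is reduced. Transforming back gives \eqref{CH}, where $\U$ is the transform of $\widehat L^{-1}$. It has rank $\pf\widehat L=\pf L$.

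This gives the formula in (1). The Hodge index theorem gives $7d\le4L^2$, which proves the rest of (1). A torsion-free sheaf of rank one is simple, so $\E$ is simple. A splitting of $\VV$ would split $\E$, and (2) follows.

The zeros of $\eta^{-1}\to\U$ correspond to the base points of $|\widehat L|$. They are finite in number because $\E$ is torsion-free. So there are none if $\pf\widehat L\ge3$, see \cite[10.1]{BL}. Then $R\alpha_*\OO_S$ is the dual of a vector bundle, and (3) follows.
\end{proof}

\begin{prop}
We have $d\neq3$.
\end{prop}

\begin{proof}
If $d=3$, then $z=1$, $L^2=6$ and $c_2(\E)=2$. The Stein factorization $\overline S\to A$ is flat, and $\overline S$ has rational singularities. In a fibre algebra of $\overline S\to A$, the space $\E$ consists of the linear forms which kill $1$. These forms generate the dual module, since $\CC\cdot 1$ contains no nonzero ideal. So $\E$ generates $\omega_{\overline S}$, which generates $\omega_S$ by rationality.

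We get a morphism $S\to\PP(\E)$, birational onto its image, under which the tautological class $\xi$ pulls back to $K$. The image is the horizontal part of a divisor of class $3\xi-L$, see \cite{Mi85}. Hence $K^2\le\xi^2(3\xi-L)=2L^2-3c_2(\E)=6$.
\end{proof}

\emph{For the rest of the paper we assume $z\le 1$ and $d\ge4$.} To prove Theorem \ref{main} we must reach a contradiction.

\section{The fibres of the sum map}\label{s3}

Let $s\colon S\times S\to A$ be the map $s(x,y)=\alpha(x)+\alpha(y)$. Let $Y_t$ be its fibre over $t$, and $Y$ a general fibre. Let $\iota$ be the exchange of the factors, and put $\Y=(S\times S)\times_A\CC^2$.

Let $H$ be the anti-invariant part of $H_2(Y,\QQ)\cong H^2(Y,\QQ)$, and let $\LL\subset H$ be the image of $(1-\iota)H_2(Y,\ZZ)$. The form
\[
(x,y)=-\tfrac12\,x\cdot y
\]
takes integer values on $\LL$.

Two subspaces of $H$ consist of restrictions of classes on $\Y$. The first is
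\[
T=\{\pr_1^*a-\pr_2^*a\ :\ a\in H^2(S,\QQ),\ \alpha_*a=0\},
\]
on which the intersection form has signature $(2,3)$. The second, $U$, is spanned over $\CC$ by the images of $\Sym^2H^1(S,\CC_\chi)$ for the unitary characters $\chi\ne1$. It is zero if $z=0$. If $z=1$, it contains
\[
\Omega=\pr_1^*\sigma\wedge\pr_2^*\sigma
\]
and $\overline\Omega$. The number $\int_Y\Omega\wedge\overline\Omega$ is the square of the class $\alpha_*(i\sigma\wedge\bar\sigma)$, which is a K\"ahler class by \eqref{wedge}. So $U$ has signature $(2,0)$ if $m\ge3$. If $m=2$ there is one more generator, of type $(1,1)$ and with negative square, and the signature is $(2,1)$.

The monodromy of $s$ is trivial on $T$ and acts on $U$ through $\eta^{\pm1}$, so $T\perp U$. Put $Q=(T\oplus U)^\perp\subset H$.

\begin{prop}\label{Q}
The anti-invariant part of $H^{2,0}(Y)$ has dimension $z+1$. The form $(\ ,\ )$ is positive definite on $Q$, and
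\[
\dim Q=d-1\ \text{ if } z=0,\qquad \dim Q=d\ \text{ if } m=2,\qquad \dim Q=d+1\ \text{ if } m\ge3 .
\]
\end{prop}

\begin{proof}
Let $\rho_t(a)=t-a$. Then $H^i(\omega_{Y_t})=H^i(A,\alpha_*\omega_S\otimes\rho_t^*\alpha_*\omega_S)$. By \eqref{CH}, the bundles $\E$ and $\E\otimes\rho_t^*\E$ have no higher cohomology, for any $t$. So $Y$ is connected, $q(Y)=2$ and $\chi(\OO_Y)=2d+L^2$. The holomorphic $1$-forms on $Y$ are anti-invariant.

The involution $\iota$ has $16d$ fixed points on $Y$, all isolated. If $p^\pm$ are the dimensions of its eigenspaces in $H^{2,0}(Y)$, the holomorphic Lefschetz formula gives $3+p^+-p^-=4d$. Also $p^++p^-=2d+L^2+1$. Hence $p^-=z+1$.

The normal bundle of $Y$ is trivial and both projections to $S$ have degree $d$. So $Y$ has signature $-2d$. By the $G$-signature theorem, each eigenspace of $\iota$ has signature $-d$. Anti-invariant $(1,1)$-classes are orthogonal to an invariant ample class, so the intersection form on $H$ has signature $(2z+2,\,2z+2+d)$. All its positive directions are accounted for by $T\oplus U$.
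\end{proof}

A \emph{root} is an element $r\in\LL\cap Q$ with $(r,r)=2$. The roots form a simply laced root system, possibly empty, which is preserved by the monodromy. Let $W$ be its Weyl group. If $\delta\subset Y$ is a vanishing sphere disjoint from $\iota\delta$, then $\delta-\iota\delta$ is a root, because $\delta$ is null-homologous in $\Y$.

\begin{cor}\label{one}
There is at most one exceptional curve.
\end{cor}

\begin{proof}
If $C_0$ is exceptional, $Y$ contains $d$ disjoint curves $C_0\times y_i$. Put $\epsilon_i=(1-\iota)[C_0\times y_i]$. The differences $\epsilon_i-\epsilon_j$ lie in $Q$. Two exceptional curves would give $\dim Q\ge2(d-1)>d+1$.
\end{proof}

If the exceptional curve exists, we call it $C_0$. It is smooth and rational by Proposition \ref{FM}(3), and we put $C_0^2=-k$. The class $K-\frac2d\alpha^*L$ is orthogonal to $\alpha^*L$ and has square at least $-1$. By the Hodge index theorem $(k-2)^2\le k$, so $2\le k\le 4$.

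\section{The Albanese map is finite}\label{s4}

For an elliptic curve $E\subset A$, the map $g\colon S\to A/E$ has connected fibres $G$, and $KG=2LE$. We use the following two remarks several times.

\begin{itemize}
\item[(E1)] Suppose a curve $C\subset S$ of geometric genus $1$ maps onto a translate of $E$. Then a $1$-form which is nonzero on $E$ has no zeros on $C$.
\item[(E2)] At most two elliptic curves $E_i$ through the origin have $LE_i=2$. If there are two, then $d=4$ and $L\equiv2E_1+2E_2$. This follows from $L^2\ge8$ and the Hodge index theorem applied to $E_1+E_2$.
\end{itemize}

\begin{lem}\label{zeros}
Let $\omega\neq0$ be a holomorphic $1$-form whose divisor of zeros $D$ is nonzero. Then $\omega$ comes from a fibration $g\colon S\to A/E$. The divisor $D$ is reduced and is the double part of a single fibre $G_0$. The Milnor numbers of $(G_0)_{\rm red}$ at the points of $D$ add up to at most $3$. Moreover, one of the following holds.
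\begin{itemize}
\item[(I)] $G_0=2D$ and $KD=LE=2$.
\item[(II)] $D=C$, or $D=C+C_0$ with $k=2$. Here $C$ is a smooth elliptic curve with $C^2=-1$.
\end{itemize}
\end{lem}

\begin{proof}
Let $\mu$ be the sum, over the points of $D$, of the Milnor numbers of the reduced level curves of $\int\omega$. The form $\omega$ gives a section of $\Omega_S^1(-D)$ with isolated zeros. At each point of $D$ its multiplicity is at least that Milnor number \cite[Theorem 4]{CLS84}. Computing $c_2(\Omega^1_S(-D))$ gives
\[
KD-D^2+\mu\le5 .
\]
Each connected component of $D$ contributes a positive even number to $KD-D^2$. So $\mu\le3$.

Suppose a connected component is supported on $C_0$. The level curve there is $nC_0+G'$ with $n\ge2$ and $G'$ reduced. Then $\mu\ge G'C_0=nk\ge4$, which is impossible. So $D$ has a non-exceptional component. Its image is an elliptic curve, and $\omega$ comes from a fibration $g$.

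Suppose $KD-D^2=4$, so that $\mu\le1$. A component $C_1\subset D$ of multiplicity $n_1$ in its fibre meets at most one other component $C_2$, transversally and at one point. In that case $C_2$ has multiplicity $-n_1C_1^2\ge n_1$, so $C_2\subset D$. By symmetry the two multiplicities are equal. Thus every non-reduced fibre is a multiple of a reduced curve, $D^2=0$ and $KD=4$. Pass to the \'etale cover of $S$ given by a base change that removes the multiple fibres. By Arakelov's theorem \cite{Be82}, $K-D$ is nef. But $(K-D)^2=-1$.

So $D$ is connected and $(KD,D^2)$ is $(2,0)$ or $(1,-1)$. In the first case $G_0$ is a multiple of $(G_0)_{\rm red}$, whose canonical degree is even and positive. This gives (I). In the second case $D=C+nC_0$ with $KC=1$, and $k=2$ if $n>0$. By adjunction $C$ is smooth elliptic with $C^2=-1$. Then $n^2=nCC_0$, and $CC_0\le((G_0)_{\rm red}-C)C=2-nCC_0$. Hence $n\le1$.
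\end{proof}

We speak of forms and fibrations \emph{of type} (I) or (II). Up to scalars there are finitely many such forms, since $D\le R$. Every component of $R$ which maps onto an elliptic curve lies in one of these divisors $D$, and has multiplicity one in $R$.

In type (II), near a point of $C$ there are coordinates in which $\alpha=(w,\,u^2\varphi(u,w))$ and $C=\{u=0\}$. Then
\begin{equation}\label{local}
G_0-2C=\{\varphi=0\},\qquad R-C=\{2\varphi+u\varphi_u=0\}.
\end{equation}
These two divisors cut the same divisor of degree $2$ on $C$.

\begin{lem}\label{nonell}
The curve $B$ has a component which is not elliptic.
\end{lem}

\begin{proof}
Suppose not. Then $R$ is the sum of a multiple $aC_0$ and of the non-exceptional parts of the divisors $D$. By (E1), a curve $C$ of type (II) meets the divisor of no other form. So \eqref{local} gives $aCC_0=2$.

Suppose some $D$ equals $C+C_0$. By (E1) no other curve of type (II) meets $C_0$, so there is no other form of type (II). Then $KR=7$ requires three forms of type (I), against (E2).

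So $C_0$ has multiplicity one in every fibre $G_0$ of type (II). If $CC_0=1$, then by \eqref{local} a third branch of $G_0$ passes through $C\cap C_0$, and the Milnor number there is at least $4$. Hence $CC_0=2$. Since $G_0C_0=0$ and $k\le4$, we get $G_0=2C+C_0$ and $KG_0=4$.

Thus every form of either type has $LE=2$ and $\alpha_*D\equiv\frac d2E$. So $2L\equiv\frac d2\sum E_i$. As $L$ is ample, at least two curves occur, and this contradicts (E2).
\end{proof}

A general $1$-form has $c_2(S)=5$ zeros, counted with multiplicity. At least $k$ of them lie on $C_0$, if this curve exists. Some may lie at other points where $d\alpha=0$. The remaining ones move with the form, and their number is
\begin{equation}\label{moving}
\sum b_i\gamma_i\le5 .
\end{equation}
The sum runs over the non-elliptic components $B_i$ of $B$. Here $b_i$ is the multiplicity of $B_i$ in $B$, and $\gamma_i\ge2$ is the degree of its Gauss map.

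\begin{prop}\label{finite}
The map $\alpha$ is finite.
\end{prop}

\begin{proof}
Suppose $C_0$ exists. By Lemma \ref{nonell}, $k\le3$ and there are two or three moving zeros. So there is exactly one non-elliptic component $B_1$, and $b_1=1$.

Let $y$ be a general point of the component of $R$ over $B_1$, and let $\omega$ be the form vanishing at $y$. For $t$ near $\alpha(C_0)+\alpha(y)$, the surface $Y_t$ is given near $C_0\times y$ by
\[
h(x)+v^2=\varepsilon .
\]
Here $h$ is a function near $C_0$ whose level curves are the preimages of the translates of $-B_1$. It vanishes to order one along $C_0$ and has isolated critical points. Up to a scalar, $dh$ and $\omega$ define the same section of the conormal bundle $\OO_{\PP^1}(k)$ of $C_0$.

Perturb $h$ by a general function vanishing on $C_0$. We get a Morse function with $k$ critical points on $C_0$. The vanishing sphere of one of these meets the two nearby curves $C_0\times y_1$ and $C_0\times y_2$ once each, with opposite signs. By $2$-transitivity, we obtain for all $i\neq j$ a root
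\[
r_{ij}=\tfrac1k(\epsilon_i-\epsilon_j)+u_{ij},\qquad u_{ij}\in Q' .
\]
Here $Q'$ is the orthogonal complement in $Q$ of the classes $\epsilon_i-\epsilon_j$, so $\dim Q'\le2$.

Since $(\epsilon_i,\epsilon_j)=k\delta_{ij}$, we have $k(u_{ij},u_{ij})=2k-2$, and $k(u_{ij},u_{il})\in-1+k\ZZ$ for $j\neq l$. So $k$ times the Gram matrix of $u_{12},u_{13},u_{14}$ has determinant $-4$ modulo $k$. This determinant vanishes, so $k=2$. Then $u_{12}$ and $u_{13}$ are unit vectors with product $\pm\frac12$, and they form a basis of $Q'$. A root in $Q'$ would have integer products $a,b$ with them, hence square $\frac43(a^2\mp ab+b^2)$. This is never $2$. \emph{So $Q'$ contains no root.}

On the other hand, one of the following three cases occurs. Each gives a vanishing sphere which is disjoint from its image under $\iota$, from $C_0\times S$ and from $S\times C_0$. Hence each gives a root in $Q'$.

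(i) \emph{$\omega$ has three zeros on $C_0$.} Then the section $dh$ of $\OO_{\PP^1}(2)$ has a double zero, where $h$ has Milnor number at least $3$. The perturbation of $h$ has a critical point off $C_0$. We use a vanishing path which avoids the value $0$.

(ii) \emph{$d\alpha$ vanishes at a point $x_0\notin C_0$.} Then $(x_0,y)$ is an isolated hypersurface singularity of its fibre.

(iii) \emph{There are three moving zeros $x_1,x_2,x_3$.} The sum of their images is constant, so $t=\alpha(x_1)+\alpha(x_2)$ moves with $\omega$. The curves $B_1$ and $t-B_1$ are then distinct, and they are tangent at $\alpha(x_1)$. So $(x_1,x_2)$ is a singularity of type $A_n$ of $Y_t$.
\end{proof}

\begin{cor}\label{reduced}
The divisor $R$ is reduced, and the monodromy group of $\alpha$ contains a nontrivial element moving at most four points.
\end{cor}

\begin{proof}
If $R$ is not reduced, \eqref{moving} shows that $R=2R_1+\sum D$. Since $KR$ is odd, there is a curve $C$ of type (II), and $R-C=2R_1$ near $C$ by (E1). By \eqref{local}, the curve $\varphi=0$ is then singular at the point $C\cap R_1$. So $(G_0)_{\rm red}$ has multiplicity at least $3$ there, and Milnor number at least $4$. This contradicts Lemma \ref{zeros}. For the second assertion, take the local monodromy around a non-elliptic component $B_i$, which has $b_i\le2$.
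\end{proof}

\section{There is a twisted form of order $3$, $4$ or $6$}\label{s5}

\begin{prop}\label{order}
We have $z=1$ and $m\ge3$.
\end{prop}

\begin{proof}
Otherwise the ideal $\mathcal I$ is invariant under $-1$. So we can choose the origin of $A$ in such a way that $\rho^*\E\cong\E$, where $\rho=-1_A$. As $\E$ is simple, $\rho$ lifts to an involution of $\E$.

\emph{Step 1: $\rho$ acts trivially on $H^0(\Sym^2\E)$.} By Proposition \ref{Q}, the $\iota$-anti-invariant part of $H^0(\E\otimes\rho_t^*\E)$ has dimension $z$ for general $t$. These spaces form a vector bundle over $A$, so the same holds for $t=0$. On $H^0(\E\otimes\E)$ the involution $\iota$ is $\rho$ followed by the exchange of the factors. This settles the case $z=0$.

If $m=2$, let $a_1,a_2$ be a basis of $H^0(\E\otimes\eta)$. This space is dual to the fibre of $\widehat L\otimes \mathcal I$ at $\eta$, so $\rho$ acts on it by a scalar. The sections $a_1,a_2$ do not lie in a line subsheaf, for then $h^0(\E\otimes P)\ge2$ for infinitely many $P$. Hence $a_1\wedge a_2\in H^0(\wedge^2\E)$ is nonzero and spans the anti-invariant part. The claim follows.

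\emph{Step 2: $\rho^*\VV\cong\VV$.} By Step 1, the isomorphism $\phi\colon\E^\vee\to\rho^*\E^\vee$ preserves the trace forms. In particular it preserves their discriminant $B$. Near a general point of $B=\{x=0\}$, Corollary \ref{reduced} shows that both bundles have the form $\OO^a\oplus\sqrt x\,\OO^b$ in flat orthonormal frames. Modulo $x$, the second summand is the kernel of the trace form, so $\phi$ preserves it modulo $x$. Therefore $\phi$ is bounded for the flat metrics. The plurisubharmonic function $|\phi|^2$ extends to $A$ and is constant. So $\phi$ is flat.

\emph{Step 3.} By Step 2, the monodromy has exactly two orbits on $\alpha^{-1}(a)\times\alpha^{-1}(-a)$ for general $a$. The smaller orbit assigns to each point of the second fibre a \emph{block} of $c\le d/2$ points in the first.

If $c=1$, then $\rho$ lifts to an automorphism of $S$. It is an involution, since $\alpha$ has no deck transformations by $2$-transitivity. Its fixed points are isolated by Proposition \ref{finite}. By the $G$-signature theorem its two eigenspaces in $H^2(S)$ have the same signature. This is impossible, because $S$ has signature $-1$.

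So $c\ge2$. By $2$-transitivity, two distinct blocks have $c-n$ points in common, where $n=c(d-c)/(d-1)>1$. The orbit defines a map $\phi_0\colon\VV\to\rho^*\VV$ over $\QQ$ with ${}^t\phi_0\phi_0=n$. Exchanging the two fibres either preserves or exchanges the two orbits, so $\rho^*\phi_0\circ\phi_0=\pm n$. Thus $\phi_0$ induces an endomorphism with square $\pm n$ of the five-dimensional space $\ker\alpha_*\subset H^2(S,\QQ)$. Taking determinants, $n$ is a square, so $n\ge4$.

A nontrivial element of the monodromy group sends some block to another one. It therefore moves at least $2n\ge8$ points. This contradicts Corollary \ref{reduced}.
\end{proof}

\section{The root system is irreducible}\label{s6}

Let $t_0$ be a general point of a curve in the discriminant of $s$, and let $\omega$ be conormal to this curve at $t_0$. Let $X$ be the preimage under $s$ of a small transversal disc through $t_0$, and let $Y\subset X$ be a smooth fibre. By generic smoothness $X$ is smooth, and the critical points of $s|_X$ are the pairs of zeros of $\omega$ which lie on $Y_{t_0}$.

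\begin{prop}\label{localmon}
The local monodromy $\theta$ acts on $Q$ as an element of $W$. If $\omega$ is not of type {\rm (I)}, then $H_2(X,Y;\ZZ)=0$.
\end{prop}

\begin{proof}
Suppose first that the critical points are isolated. Perturb $s|_X$ near them to an $\iota$-invariant Morse function. This is possible for an involution \cite{Wa80}. Then $X$ is obtained from $Y$ by attaching $3$-cells, and $\theta$ is a product of Picard--Lefschetz transformations. Two nodes exchanged by $\iota$ contribute the reflection in a root. At a fixed node, $\iota$ has eigenvalues $(1,-1,-1)$. So it preserves the vanishing class, and this node acts trivially on $H$.

Suppose that $\omega$ is of type (II). The curves of critical points lie in $C\times C$. The curve $C$ contracts to a simple elliptic singularity of degree one. So on a neighbourhood of $C$ containing no other compact curve, there is a function $h$ vanishing to order one along $C$. Add $\varepsilon(h(x)+h(y))$ to $s|_X$ near $X\cap(C\times C)$. The new critical locus there is compact, so its curves would lie in $C\times C$. But the new function is not critical at a general point of any such curve. So the critical points have become isolated, and the previous argument applies.

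Finally let $\omega$ be of type (I). Since $t_0$ is general, at each point of $Y_{t_0}\cap(D\times D)$ one of the two coordinates is a general point of $D$. Hence
\[
s|_X=u^2+h(y)^2
\]
there, where $h$ is a reduced local equation of $D$. Where $h$ is smooth, the monodromy is trivial on the homology of the Milnor fibre. So the part of $H_2(Y,\CC)$ on which $\theta$ has eigenvalues different from $1$ comes from the Milnor fibres $M_w$ at finitely many points $w$. These are the isolated critical points and the points where $h$ is singular.

Let $Q_w\subset Q$ be the image of $(1-\iota)H_2(M_w,\QQ)$. These spaces are orthogonal for different $\iota$-orbits. On their common orthogonal complement $\theta$ is unipotent, hence trivial by definiteness. It suffices to show that $\theta$ acts on each $Q_w$ as a product of reflections in roots of $Q_w$. For isolated critical points this was shown above.

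In the other case, $M_w$ belongs to the family $u^2+(h-c_1)(h-c_2)=0$, parametrized by unordered pairs of distinct small nonzero numbers. The monodromy rotates $\{c_1,c_2\}=\{\pm\sqrt\varepsilon\}$ by a half turn. This braid is the product of a loop of $c_1$ around $0$ and of a half twist which does not enclose $0$. The first acts as the monodromy of the isolated singularity $u^2+h$, so it is a product of reflections in roots. The second is the monodromy of a reduced normal crossing degeneration. It is unipotent, hence trivial on the definite space $Q_w$.
\end{proof}

We now recall some facts on perverse sheaves on $A$. A perverse sheaf is \emph{negligible} if its Euler characteristic is zero.
\begin{itemize}
\item[(T1)] Modulo negligible objects, the semisimple perverse sheaves form a Tannakian category under convolution. The dimension of an object is its Euler characteristic. Its dual is the pull-back by $-1$ of the Verdier dual. The objects of dimension one are the skyscraper sheaves \cite{KW15}.
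\item[(T2)] If a simple object is invariant under no nonzero translation, then the identity component of its Tannaka group acts irreducibly on it \cite[Section 3]{JKLM}.
\item[(T3)] A simple negligible sheaf is a shifted character, or the twist by a character of the pull-back of a simple perverse sheaf of positive Euler characteristic on some $A/E$ \cite[Theorem 7.6]{Sch15}.
\end{itemize}

\begin{prop}\label{irred}
The roots form an irreducible root system of rank $d+1$.
\end{prop}

\begin{proof}
Write $\alpha_*\CC[2]=\CC[2]\oplus\sP$. Then $\sP$ is simple of dimension $5$, and it determines $\E$. The transform $\widehat L\otimes\mathcal I$ has rank one and a single singular point, which is not of order $2$. It follows that:
\begin{itemize}
\item $\sP$ is invariant under no nonzero translation;
\item $\sP$ is invariant under no reflection $\rho_t$;
\item $\sP\otimes\chi$ is not a translate of $\sP$, for any torsion character $\chi\neq1$.
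\end{itemize}
By (T2), the derived group of the connected Tannaka group is $SL_5$, $SO_5$ or $PGL_2$. In the last two cases $\sP$ would be self-dual up to a character, hence invariant under a reflection by (T1). So the group is $SL_5$, and $\wedge^2\sP$ is simple.

By the decomposition theorem, the anti-invariant part of $Rs_*\CC[4]$ is the sum of $\wedge^2\sP$ and of shifted negligible sheaves. We claim that the local system $Q_\CC$, which has finite monodromy, has no negligible summand. A summand of the second kind in (T3) would make $H^3(S\times S,\CC_\chi\boxtimes\CC_\chi)$ nonzero for infinitely many unitary $\chi$, and this is not so. A character would come from an anti-invariant class in some $H^2(S\times S,\CC_\chi\boxtimes\CC_\chi)$, by the invariant cycle theorem. By the K\"unneth formula, such classes restrict into $T\oplus U$.

So $Q_\CC$ is the generic fibre of $\wedge^2\sP$, and it is irreducible of rank $d+1$. It cannot factor through the abelian group $\Lambda$, so some local monodromy is nontrivial. By Proposition \ref{localmon} roots exist, and by irreducibility they span $Q$.

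The monodromy permutes the irreducible components of the root system transitively. By Proposition \ref{localmon} this permutation action factors through $\Lambda$. If there were several components, then $\wedge^2(\sP\otimes\chi)\cong\wedge^2\sP$ for a torsion character $\chi\neq1$. Consider this isomorphism as one of representations of the Tannaka group of $\sP\oplus(\sP\otimes\chi)$. It identifies the closed orbits in the two projective spaces, which are Grassmannians $\mathrm{Gr}(2,5)$. So it is induced by a linear map between the five-dimensional spaces, equivariant up to a character. By (T1), $\sP\otimes\chi$ is a translate of $\sP$, a contradiction.
\end{proof}

\section{An elliptic pencil with embedded fibres}\label{s7}

Let $\zeta$ be a primitive $m$-th root of unity, and let $\fo=\ZZ[\zeta]$. Its different is $\fd=(\zeta^2-1)$. Put $p=2$ if $m=4$, and $p=3$ otherwise. We write $N$ for the norm of fractional ideals.

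Integrating $\sigma$ gives an affine action of $\pi_1(S)$ on $\CC$, with image $\fh\rtimes\mu_m$. Here $\fh$ is the group of periods of $\sigma$ on the cyclic cover defined by $\eta$. It is a lattice, because $\sigma$ and $\bar\sigma$ span a rational Hodge structure. The periods on $\widetilde S$ form an $\fo$-submodule containing $(1-\zeta)\fh$. We scale $\sigma$ so that this submodule is $\fo$. Then $\tau=[\fh:\fo]$ is $1$ or $p$, and $\tau=1$ if $m=6$.

The group $\Gamma=(\fh\rtimes\mu_m)/\fo$ is a quotient of $\Lambda$ of order $m\tau$. It acts faithfully on $J=\CC/\fo$. Let $A'\to A$ be the corresponding isogeny, and let $S'=S\times_AA'$. We get $\Gamma$-equivariant maps
\[
\alpha'\colon S'\to A',\qquad f\colon S'\to J .
\]
The fibres $F$ of $f$ are connected, even after a further isogeny of $A'$. Indeed $f$ is surjective on $\pi_1$, and by \eqref{wedge} and $z=1$ it cannot factor through a curve of higher genus.

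By $2$-transitivity, $S'$ maps birationally onto a surface $\Sigma\subset A'\times J$. The trace of $\sigma$ lies in $H^0(\Omega_A^1\otimes\eta)=0$. So the divisors cut by $\Sigma$ on the curves $a\times J$ are linearly equivalent, and
\[
\OO(\Sigma)=\Psi\boxtimes\mathcal N,\qquad\deg\mathcal N=d .
\]
Both line bundles are $\Gamma$-invariant. Hence $\Gamma\subset K(\Psi)$, and $\tau$ divides $d$.

Let $e\in H^2(S,\QQ)$ be the nef class which pulls back to $F$, and put $\psi=\alpha_*e$. Then $i\sigma\wedge\bar\sigma$ represents $N(\fd)^{1/2}e$. The class $\psi$ is ample and pulls back to $\Psi$. The fibres over an orbit of length $\tau$ in $J$ descend to a divisor on $S$ of class $\tau e$, whose canonical degree is even and positive. Together with adjunction on $A'$ this gives
\begin{equation}\label{adj}
\tfrac12\tau Ke\in\ZZ_{>0},\qquad Ke\le\psi^2 .
\end{equation}
Equality $Ke=\psi^2$ holds exactly when $\alpha'$ embeds the general fibre $F$. We shall prove that it does.

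\begin{lem}\label{typeI}
Let $g\colon S\to A/E$ be of type {\rm (I)}, with general fibre $G$.
\begin{itemize}
\item[(1)] The degree $d$ is even, and $K\equiv G+M$ for an irreducible curve $M$.
\item[(2)] No other elliptic curve through the origin has $L$-degree $2$. In particular there is no other fibration of type {\rm (I)}.
\item[(3)] It is impossible that $G$ is hyperelliptic and $\sigma|_G$ vanishes at four distinct Weierstrass points.
\end{itemize}
\end{lem}

\begin{proof}
(1) The double fibre shows that $d$ is even. The class $\Theta=L-\frac d2E$ has $\Theta^2=0$ and $\Theta E=2$. So $\Theta$ is $E^*$ or $2E^*$ for an elliptic curve $E^*$. Let $G^*$ be a fibre of $g^*\colon S\to A/E^*$.

The direct image of $\E\otimes\eta$ on $A/E$ has rank $2$, degree $1$ and $h^1=1$. So it has a nonzero map to $\OO$, whose kernel has positive degree. Thus $K\equiv G+M$ with $M$ effective, $KM=3$, $M^2=-1$ and $\alpha_*M\equiv2\Theta$. Each component of $M$ lies in a fibre of $g^*$ and meets $D$. By (E1) it has geometric genus at least $2$, so its canonical degree is at least $2$. Hence $M$ is reduced and irreducible.

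(2) Otherwise (E2) gives $d=4$ and $\Theta\equiv2E^*$. Then $\alpha_*M\equiv\alpha_*G^*$. Since $\alpha$ is finite, $M$ is a whole fibre, against $M^2=-1$.

(3) The hyperelliptic involutions would define an involution of $S$. It acts on $A$ as $-1$ along $E$, trivially on $A/E$, and it preserves $L$. So its fixed curves in $A$ are translates of $E^*$. Write the divisor of $\omega\wedge\sigma$ as $D+Z_h+Z_v$, with $Z_h$ horizontal and $Z_v$ vertical for $g$. Then $Z_h$ is reduced, lies in fibres of $g^*$, and $Z_hG=4$. So $\alpha_*Z_v\equiv\frac d2E\neq0$.

The form $\sigma$ restricts to zero on $Z_v$, so $eZ_v=0$, whereas $eD>0$. Hence $Z_v\not\equiv D$ and $Z_h\neq M$. Now $KZ_h=4+MZ_h\ge4$ and $KZ_h+KZ_v=5$. So $KZ_h=4$, and $Z_v$ is an elliptic curve with $Z_v^2=-1$. Then $Z_h^2=(K-D-Z_v)^2=0$. Each connected component of $Z_h$ is therefore a fibre of $g^*$, or half of a fibre of type (I). So $LE^*\le 2$. As $LE^*\ge d/2$, this contradicts (2).
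\end{proof}

If there is no fibration of type (I), put $\fa=\fo$. If there is one, lift it to $\tilde g\colon\widetilde S\to\CC$, and let $\fa$ be the group of periods of $\sigma$ on a general fibre $\widetilde G$ of $\tilde g$. The cokernel of $H_1(\widetilde G)\to H_1(\widetilde S)$ is generated by elements of order $2$, one for each double fibre. So $\fa$ is an ideal containing $2$.

\begin{lem}\label{torus}
For every $a\in\fa$ there is a class $u\in H_2(Y,\ZZ)$, orthogonal to $T$, with $\int_u\Omega=a$.
\end{lem}

\begin{proof}
Choose loops $\gamma,\gamma'$ in $\widetilde S$ with periods $1$ and $a$. The torus $\gamma\times\gamma'$ maps to $\Y=(\widetilde S\times\widetilde S)/\Lambda$. It has the required pairings with $\Omega$ and $T$, and we must show that its class comes from $Y$.

Let $\ell\subset\CC^2$ be a very general line of a given direction. If there is a fibration of type (I), we take the direction of $E$. Let $\Y_\ell$ be the preimage of $\ell$. By Proposition \ref{localmon} and Lemma \ref{typeI}(2), the map $H_2(Y)\to H_2(\Y_\ell)$ is surjective. So it is enough to move the torus into $\Y_\ell$.

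If there is no fibration of type (I), take a $1$-form $\omega$ which does not come from a curve. By \cite[Theorem 1]{Si93b}, every level set of $\int\omega$ on $\widetilde S$ is connected and surjects onto $\pi_1(\widetilde S)$. Choose $\gamma$ and $\gamma'$ in very general level sets.

Otherwise take $\gamma'\subset\widetilde G$. Let $\Xi\subset\CC$ be the discrete set of critical values of $\tilde g$, and let $c\in\CC$ be very general. The points of $c-\Xi$ are regular values, so small loops around them lift to null-homotopic loops in $\widetilde S$. By inserting such loops into $\gamma$, we may assume that $c-\tilde g\circ\gamma$ is null-homotopic in $\CC\setminus\Xi$. Parallel transport of $\gamma'$ along this loop then closes up. This gives a homotopic torus on which $\tilde g(x)+\tilde g(y)=c$.
\end{proof}

\begin{prop}\label{bound}
We have $\pf\psi\le N(\fa)$. If $p$ divides $d$, then $\pf\psi\le N(\fa)/p$.
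\end{prop}

\begin{proof}
Let $\LL_1=\LL\cap(U\oplus Q)$ and $\pi(x)=\frac12\int_x\Omega$. The monodromy multiplies $\Omega$ by the powers of $\zeta$. So $\fc=\pi(\LL_1)$ is a fractional ideal, and $\pi(\LL\cap U)=\fb\fc$ for an ideal $\fb\subset\fo$. By Lemma \ref{torus}, $\fa\subset\fc$. We have
\[
\fc/\fb\fc\cong\LL_1\big/\big((\LL\cap U)\oplus(\LL\cap Q)\big).
\]
Projecting to $Q$ shows that this module is a subquotient of the finite group
\[
\mathsf D=(\text{weight lattice})/(\text{root lattice}).
\]
The monodromy acts on $\mathsf D$ through automorphisms of the Dynkin diagram. The diagram is connected of rank $d+1\ge5$, so these have order at most $2$. Hence $\zeta^2-1\in\fb$, that is, $\fd\subset\fb$.

If $\fb=\fd$, then $\fo/\fd$ is a subquotient of $\mathsf D$. For $p=3$ this group is $\ZZ/3$. So the diagram is $E_6$, or $A_{d+1}$ with $3\mid d+2$. For $p=2$ it is $(\ZZ/2)^2$, so the diagram is $D_{d+1}$ with $d$ odd. Thus $\fb\neq\fd$ whenever $p\mid d$.

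Now $\int_Y\Omega\wedge\overline\Omega=N(\fd)\psi^2$. Writing $x\in U$ as a combination of $\Omega$ and $\overline\Omega$, we find
\[
(x,y)=-\frac{\mathrm{Tr}\big(\pi(x)\overline{\pi(y)}\big)}{N(\fd)\pf\psi}\qquad(x\in U,\ y\in U\oplus Q).
\]
This is an integer for $x\in\LL\cap U$ and $y\in\LL_1$. Therefore the rational number $N(\fa)/\pf\psi$ lies in the ideal $\fd\fb^{-1}$. So it is a positive integer, and it is divisible by $p$ if $\fb\neq\fd$.
\end{proof}

\begin{prop}\label{embedded}
The map $\alpha'$ embeds the general fibre of $f$. Moreover one of the following holds.
\begin{itemize}
\item[(A)] $\pf\Psi=m$, and $3\nmid d$ if $m=6$.
\item[(B)] There is a fibration of type {\rm (I)}, and $Ge=\psi^2$.
\end{itemize}
\end{prop}

\begin{proof}
Suppose $\fa=\fo$. Since $\tau\mid d$, Proposition \ref{bound} gives $\psi^2\le2/\tau$. By \eqref{adj}, $Ke=\psi^2=2/\tau$. So $\pf\Psi=m$. If $m=6$, then $\pf\psi=1$, and $3\nmid d$ by Proposition \ref{bound}.

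Suppose $\fa\neq\fo$. The image of $\pi_1(G)$ in the affine group is a normal subgroup $\fa'\rtimes\mu_n$ of $\fh\rtimes\mu_m$. Its commutators with $\fh\rtimes\mu_m$ are periods on $\widetilde G$. So $\fa$ contains $(1-\zeta)\fa'$ and $(1-\zeta^{m/n})\fh$.

If $n\ge3$, then $2\in\fa\neq\fo$ forces $n=m=4$, $\tau=1$ and $N(\fa)=2$. As $d$ is even, $\pf\psi\le1$, and we get (A) as before.

Let $n\le2$. The index $[\fa':\fa]$ is $1$ or $p$. If it is $p$, then $p\mid d$. This is clear for $p=2$, and for $p=3$ we have $\fa'\not\subset\fo$, so $\tau=3$. In all cases Proposition \ref{bound} gives $\pf\psi\le N(\fa')$.

Let $G'\to G$ be the \'etale cover of degree $n$ which trivializes $\eta$. Let $\nu$ be the degree of the map $G'\to\CC/\fa'$ given by $\sigma$. Then $Ge=\frac\nu nN(\fa')$. If $n=1$, then $\nu\ge2$. If $n=2$, the covering involution is free and preserves a fibre, so $\nu$ is even. Moreover $\nu=2$ is the situation excluded by Lemma \ref{typeI}(3). So $\nu\geq 2n$, and
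\[
Ke\ge Ge\ge2N(\fa')\ge\psi^2 .
\]
By \eqref{adj} equality holds throughout, and we get (B).
\end{proof}

\section{Proof of the main theorem}\label{s8}

By Proposition \ref{finite}, $S'$ is the normalization of $\Sigma$. Let $\Delta\subset\Sigma$ and $\widetilde\Delta\subset S'$ be the subschemes defined by the conductor. Then $K_{S'}\equiv\Sigma|_{S'}-\widetilde\Delta$, the curve $\Delta$ is Cohen--Macaulay, and $\widetilde\Delta$ pushes forward to $2\Delta$. By Proposition \ref{embedded}, $\Delta$ lies over finitely many points of $J$.

Let $\lambda$ be the pull-back of $L/d$ to $A'$, so that $\pf\lambda=|\Gamma|/d$. Put $\beta=\Psi-\lambda$. Then $\alpha'_*\widetilde\Delta\equiv2d\beta$, so $\beta$ is nef and $\Sigma\Delta=d\beta\Psi$. The direct image of $\omega_{S'}$ is the kernel of $\omega_\Sigma\to\omega_\Sigma|_\Delta$. Hence $|\Gamma|=d\pf\Psi-\Sigma\Delta-\chi(\OO_\Delta)$, which simplifies to
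\begin{equation}\label{chi}
\chi(\OO_\Delta)=-d\pf\beta .
\end{equation}

\begin{lem}\label{iso}
We have $\beta^2=0$.
\end{lem}

\begin{proof}
In case (B) we have $2L\psi=d\,Ge+\psi\cdot\alpha_*M>d\psi^2$. This means $d\pf\beta<d\pf\lambda=|\Gamma|$. But $\Gamma$ acts freely on $\Delta$, so $|\Gamma|$ divides $\chi(\OO_\Delta)$. By \eqref{chi}, $\pf\beta=0$.

In case (A), suppose that $\beta$ is ample. We first show that $\lambda$ is an integral class on $A'$. Pass to an isogeny $A''\to A'$ on which $\U=\M^{\oplus d}$, where $\M$ is a line bundle of class $\lambda$. Let $S''$ be the induced cover. We omit pull-backs from the notation. Dualizing \eqref{CH} gives, for $P\in\Pic^0(A'')$,
\[
0\to\E^\vee\otimes\M\otimes P\to P^{\oplus d}\to\M\otimes P\to0 ,
\]
and the extension class is a nonzero multiple of $\bar\sigma$. Let $P\neq0$. Then $H^2(S'',\M\otimes P)=0$, and cup product with $\bar\sigma$ maps $H^0(S'',\M\otimes P)$ isomorphically onto $H^1(S'',\M\otimes P)$. Consequently:
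\begin{equation}\label{van}
\text{if $P\neq0$, then $\M\otimes P\otimes f^*\xi$ has no cohomology for general $\xi\in\Pic^0(J)$.}
\end{equation}

Fix $P_1\neq0$, and fix $\xi\neq0$ general for $P_1$. The bundle $\mathcal F=\alpha_*(\M\otimes f^*\xi)$ on $A''$ has Chern character $(d,0,0)$. Suppose $H^0(\mathcal F\otimes P)=0$ for all $P$. Then the Fourier--Mukai transform of $\mathcal F$ is a map between two vector bundles with the same rank and first Chern class. It is bijective at $P_1$, hence everywhere, and this is absurd.

So $f_*(\M\otimes P)\otimes\xi$ has a section for some $P$. In particular $f_*(\M\otimes P)$ is not a trivial bundle. Since $\beta$ is ample, $H^i(\M\otimes P\otimes\Psi^{-1})=0$ for $i\le1$. The general fibre is embedded, so the map
\[
H^0(A'',\M\otimes P)\otimes\OO_J\to f_*(\M\otimes P)
\]
is generically bijective. It must drop rank somewhere. So a nonzero section of $\M\otimes P$ on $A''$ vanishes on a whole fibre $F_t$.

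Let $\Psi_0$ be the smallest effective divisor on $A'$ with $\alpha'^*\Psi_0\ge F_t$. Then $\M\otimes P(-\Psi_0)$ has a section. If $\lambda\not\equiv\Psi_0$, translating this section shows that the same holds for infinitely many $P$. For these $P$ the bundle $\M\otimes P\otimes f^*\xi$ has a section for every $\xi$, against \eqref{van}. So $\lambda\equiv\Psi_0$.

Now $\lambda$ and $\beta$ are integral and ample, and $m=\pf\lambda+\pf\beta+\lambda\beta\ge4$. If $m=4$, then $\lambda\equiv\beta$ and $\Psi$ has type $(2,2)$. But $\Gamma\subset K(\Psi)$ has an element of order $4$. If $m=6$, then $\pf\lambda=6/d$ forces $d=6$, which (A) excludes.
\end{proof}

We have $\beta\not\equiv0$, since otherwise $\widetilde\Delta=0$ and $K_{S'}^2=\Sigma^3=6|\Gamma|$. So $\beta$ is proportional to an elliptic curve $E\subset A'$, and $\Delta$ is supported on finitely many fibres of
\[
A'\times J\longrightarrow A_1=(A'/E)\times J .
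\]
Let $b=\Psi E$ be the degree of $S'\to A_1$. It is at least $2$.

\begin{lem}\label{orbit}
The curve $\Delta$ is the reduced preimage of a single $\Gamma$-orbit in $A_1$, whose stabilizers have order $b$. Moreover $d\pf\psi=2$.
\end{lem}

\begin{proof}
The formal neighbourhood of a fibre is the product of $E$ and a formal bidisc. So each connected component of $\OO_\Delta$ is a vector bundle on $E$ which is a quotient of $\OO_E\otimes\CC[x,t]/(x,t)^r$ for some $r$. These bundles are globally generated, and their total degree is $0$ by \eqref{chi}. So they are trivial, and the ideal of $\Delta$ is pulled back from a $\Gamma$-invariant ideal $I\subset\OO_{A_1}$.

We have $I\OO_{S'}=\OO(-\widetilde\Delta)$. A function integral over $I$ vanishes on $\widetilde\Delta$, hence on $\Delta$. So $I$ is integrally closed. Let $n$ be its colength and $e(I)$ its multiplicity. Let $r_i\ge1$ be its orders at its base points, including the infinitely near ones. The Hoskin--Deligne formula \cite[Section 14.5]{HS06} gives
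\[
n=\sum\tbinom{r_i+1}{2},\qquad e(I)=\sum r_i^2 .
\]
Now $\Sigma\Delta=nb$, $\widetilde\Delta^2=-b\,e(I)$ and $\Sigma^3=6d\pf\Psi=6(|\Gamma|+nb)$. Hence
\[
7|\Gamma|=K^2_{S'}=\Sigma^3-4\Sigma\Delta+\widetilde\Delta^2=6|\Gamma|+b\sum r_i .
\]
The stabilizer of a point of $A_1$ acts freely on the fibre over it, and $\OO(\Sigma)$ descends to the quotient. So the order of the stabilizer divides $b$. Every orbit therefore has at least $|\Gamma|/b=\sum r_i$ points. It follows that $I$ is the ideal of one reduced orbit with exactly $|\Gamma|/b$ points. Then $nb=|\Gamma|$ and $d\pf\Psi=2|\Gamma|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Section \ref{s2}, it remains to contradict the standing assumptions $z\le1$ and $d\ge4$.

By \eqref{adj}, Proposition \ref{embedded} and Lemma \ref{orbit}, $\tau\pf\psi=2\tau/d$ is an integer. So $d=2\tau$, $\tau>1$ and $\pf\Psi=m\le4$.

Write $E_x$ for the fibre of $A'\to A'/E$ over $x$, and $\Sigma_t\in|\Psi|$ for the fibre of $\Sigma$ over $t\in J$. Let $(x_0,t_0)$ be a point of the orbit in Lemma \ref{orbit}. The surface $\Sigma$ is singular along $E_{x_0}\times t_0$, so
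\[
\Sigma_{t_0}=2E_{x_0}+E^*_0
\]
with $E_0^*$ effective. From $(E_0^*)^2\ge0$ we get $m\ge2b$. Thus $m=4$, $b=\tau=2$, $(E_0^*)^2=0$ and $E_0^*E=2$.

Let $\gamma\in\Gamma$ be the element acting on $J$ as $i$. It has order $4$ and lies in $K(\Psi)$, so $\Psi$ is not divisible by $2$. Hence $E_0^*$ is a translate of an elliptic curve $E^*$. The group $K(\Psi)\cap E=E\cap E^*$ has order $2$, so it is the stabilizer $\langle j\rangle$ of $(x_0,t_0)$.

An element of $\Gamma$ fixing $t_0$ preserves $E_{x_0}$. So the stabilizer of $t_0$ is also $\langle j\rangle$. Since $\tau=2$, every fixed point of $\gamma^2$ on $J$ has a stabilizer of order $4$. Hence $j\neq\gamma^2$. Put $x_r=\gamma^rx_0$ and $t_r=\gamma^rt_0$. Then $t_0,\dots,t_3$ are the four fixed points of $j$ on $J$. Moreover $\gamma$ acts on $A'/E$ as a translation of order $4$, so that
\[
2x_0\sim2x_2\sim x_1+x_3\not\sim2x_1 .
\]

Let $V_r\cong H^0(\OO(2x_r))$ be the space of sections of $\Psi$ vanishing on $\gamma^rE_0^*$. Then $V_0=V_2$ and $V_1=V_3$. Also $V_0\cap V_1=0$, because $\Psi-2E^*$ has negative degree on $E$. The translation $j$ fixes every divisor in the pencils $\PP(V_0)$ and $\PP(V_1)$, and it acts nontrivially on $|\Psi|$. So $V_0$ and $V_1$ are its two eigenspaces.

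Write the equation of $\Sigma$ as $\vartheta_0+\vartheta_1$, with $\vartheta_r\in V_r\otimes H^0(\mathcal N)$. The component $\vartheta_0$ vanishes at $t_1$ and $t_3$. Since $\deg\mathcal N=4$, it defines a $j$-invariant map
\[
\varphi\colon J\to\PP(V_0)=|2x_0|
\]
of degree at most $2$. We have $\varphi(t_0)=2x_0$ and $\varphi(t_2)=2x_2$. So $\varphi$ has degree $2$, it is the quotient by $j$, and the zeros of $\vartheta_0$ at $t_1$ and $t_3$ are simple.

As $\Sigma$ is singular along $E_{x_1}\times t_1$, the derivative of $\vartheta_0+\vartheta_1$ at $t_1$ vanishes on $E_{x_1}$. This curve is $j$-invariant, so the derivative of $\vartheta_0$ vanishes on it as well. Hence $\varphi(t_1)=x_1+x_3$. In the same way $\varphi(t_3)=x_1+x_3$. But the quotient by $j$ separates the fixed points $t_1$ and $t_3$. This contradiction completes the proof.
\end{proof}

\end{document}
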